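# Automorphic infinite products without unfolding

Claude

*Autonomous unpublished manuscript*

We give a short proof of Borcherds' theorem on automorphic infinite products, for all even lattices of signature $(2,b^-)$. Near a cusp we evaluate the regularized theta integral only up to an error $O(e^{-Y^2})$, which needs only Poisson summation in one variable. A differential equation then shows that the error is zero, and also shows that the Weyl vector exists.

### Contents.

1\. Introduction.

Notation and terminology.

2\. The integrand.

3\. A differential equation for $\Phi$.

4\. The behavior of $\Phi$ near a cusp.

5\. Infinite products.

## 1. Introduction.

Let $M$ be an even lattice of signature $(2,b^-)$, and let $F$ be a vector valued modular form of weight $1-b^-/2$, possibly with a pole at the cusp. The central result of Borcherds' paper [B98] is its theorem 13.3. It says that the regularized theta integral $\Phi$ of $F$ is essentially $\log|\Psi|$ for a meromorphic automorphic form $\Psi$. It also gives the weight and divisor of $\Psi$ and an infinite product for $\Psi$ at each cusp. We reprove this as theorem 5.2.

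Borcherds' proof develops an idea of Harvey and Moore [H-M] and rests on an exact calculation of the Fourier series of $\Phi$. Even when it is cut down to what theorem 13.3 requires, it involves the following steps.

1. The theta function of $M$ is written as a Poincaré series built from a Lorentzian lattice $K$. This needs transformation laws for twisted versions of both $\Theta_K$ and $F$ ([B98], sections 4 and 5).
2. The integral is unfolded. This has to be justified, because $F$ grows exponentially at every rational point (section 7).
3. One term of the result is a theta integral for $K$. It is shown to be piecewise linear by unfolding again and comparing two cusps through a wall crossing formula (sections 6 and 10).
4. When $M$ or $K$ has no cusps, it is embedded in larger lattices (section 8).

Kontsevich's account of the unimodular case [Kon] follows the first three steps. The later treatments of Bruinier [Br02] and Kudla [Ku] also get their products by unfolding.

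We need none of these four steps. The idea is as follows. Use coordinates $Z=X+iY$ at the cusp of a norm 0 vector $z$, and let $Y$ tend to infinity along a ray. On the usual fundamental domain of $SL_2(\mathbf Z)$, the lattice vectors not orthogonal to $z$ contribute only $O(e^{-Y^2})$ to $\Phi$, so we discard them. The remaining vectors give the logarithm of the expected product plus a function of $Y$, with an error of the same size.

On the other hand, Stokes' theorem shows that $\Phi$ is pluriharmonic apart from a multiple of $\log Y^2$. A nonzero harmonic function on a half plane cannot decrease like a Gaussian, so the error vanishes. A pluriharmonic function of $Y$ alone is affine, and this gives the Weyl vector.

Several ingredients are known, though we include their proofs.

- The treatment of the singularities comes from [H-M] and [B98]. So do Poisson summation along $z$ and the elementary integrals at the end of section 4.
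- The differential equation of theorem 3.2, and its proof using the Kudla–Millson theta function, are due to Bruinier and Funke [B-F]. We replace their Fock model calculation by a direct differentiation.
- Bruinier [Br12] used this equation to construct $\Psi$ without reference to cusps, but did not derive the product from it.
- Estimates like those of section 4 are used to find the boundary behavior of Kudla's Green functions; see for example [D-Y].

What appears to be new is that such an estimate, together with the differential equation, gives the exact product and the linearity of the Lorentzian integral.

Section 2 proves the modularity of the integrand, section 3 the differential equation, and section 4 the estimate. Section 5 combines them. Apart from textbook material, we quote only general facts about holomorphic automorphic forms (the Koecher principle and singular weights). As in [B98], these are used only for the last two assertions of item 4 of the theorem. We neither use nor reprove the Fourier expansions for other signatures in [B98].

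### Notation and terminology.

We mostly follow [B98].

- $\mathbf e(x)=e^{2\pi ix}$, and $\tau=x+iy$ is in the upper half plane. Powers and logarithms take their principal values.
- $D$ is the region $|x|\le 1/2$, $|\tau|\ge1$, and $D_T$ is its part with $y\le T$.
- $M$ is an even lattice of signature $(2,b^-)$ with dual $M'$. The inner product is extended bilinearly to $M\otimes\mathbf C$. We write $\lambda^2=(\lambda,\lambda)$, and $|\lambda|=\sqrt{\lambda^2}$ if $\lambda^2\ge0$.
- $G(M)$ is the contractible space of positive definite planes $v^+$ in $M\otimes\mathbf R$. We orient these planes continuously and write $v^-$ for the orthogonal complement of $v^+$.
- $\lambda_\pm$ is the projection of $\lambda$ to $v^\pm$. The form $\|\lambda\|^2=\lambda_+^2-\lambda_-^2$ is positive definite.
- $P$ is the set of norm 0 vectors $Z_M=X_M+iY_M$ such that $X_M,Y_M$ is an oriented basis of some $v^+$. It is a principal $\mathbf C^*$ bundle over $G(M)$. We regard functions on $G(M)$ as functions on $P$.
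- $R_\lambda=2\pi\lambda_+^2=2\pi|(\lambda,Z_M)|^2/Y_M^2$, and $\lambda^\perp$ is its zero set. For $\lambda\neq0$ this set is empty unless $\lambda^2<0$.
- A smooth function is *pluriharmonic* if it is harmonic on every holomorphic curve. A real pluriharmonic function is locally the real part of a holomorphic function.

## 2. The integrand.

In this section we bound the coefficients of $F$ and prove the one transformation formula that we need.

Throughout, $F$ is a modular form of weight $1-b^-/2$ and type $\rho_M$, holomorphic on the upper half plane and meromorphic at the cusp. This means that its components $f_\gamma(\tau)=\sum_{m\gg-\infty}c_\gamma(m)\mathbf e(m\tau)$, for $\gamma\in M'/M$, satisfy
$$f_\gamma(\tau+1)=\mathbf e(\gamma^2/2)f_\gamma(\tau),\qquad
f_\gamma(-1/\tau)=\frac{(\tau/i)^{1-b^-/2}}{\sqrt{|M'/M|}}\sum_{\delta\in M'/M}\mathbf e(-(\gamma,\delta))f_\delta(\tau).\tag{1}$$
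Applying the second formula twice gives $f_{-\gamma}=f_\gamma$. We take the coefficients to be real. Remark 5.3 shows that nothing is lost by this.

For $\lambda\in M'$ put
$$g_\lambda(\tau)=f_\lambda(\tau)\mathbf e(-\tau\lambda^2/2),\qquad c(\lambda)=c_\lambda(\lambda^2/2).$$
The function $g_\lambda$ is holomorphic, has period 1, and has constant term $c(\lambda)=c(-\lambda)$. Fix $r>0$ such that $c_\gamma(m)=0$ whenever $2m\le-r^2$.

**Lemma 2.1.** *We have $f_\gamma(\tau)=O(e^{\pi r^2y})$ on $D$. The numbers $c(\lambda)$ are bounded for $\lambda^2\le0$, and are $O(e^{2\pi r|\lambda|})$ for $\lambda^2>0$.*

Proof. The exponents $m$ form a discrete set, so the first estimate holds even with a slightly smaller $r$. By (1) the function $y^{1-b^-/2}\sum_\gamma|f_\gamma|^2$ is invariant under $SL_2(\mathbf Z)$. A point with $y\le1$ is equivalent to a point of $D_{1/y}$. Hence $f_\gamma=O(e^{\pi r^2/y})$ for $y\le 1$, the room in $r$ absorbing the powers of $y$. For such $y$ we get
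$$c(\lambda)=\int_0^1g_\lambda(\tau)\,dx=O\big(\exp(\pi\lambda^2y+\pi r^2/y)\big).$$
If $\lambda^2\ge r^2$ we take $y=r/|\lambda|$. The other $c(\lambda)$ take only finitely many values. This proves lemma 2.1.

The function to be integrated, written $y\bar\Theta_MF$ in [B98], is
$$A(\tau)=y\sum_{\lambda\in M'}f_\lambda(\tau)\,\mathbf e(-\bar\tau\lambda_+^2/2-\tau\lambda_-^2/2)=y\sum_{\lambda\in M'}g_\lambda(\tau)e^{-yR_\lambda}.$$
Since
$$|g_\lambda(\tau)|e^{-yR_\lambda}=|f_\lambda(\tau)|e^{-\pi y\|\lambda\|^2},\tag{2}$$
this series and its derivatives converge locally uniformly in $\tau$ and $v^+$. For $\xi\in v^-\otimes\mathbf C$ we also put
$$B(\tau)=\sum_{\lambda\in M'}g_\lambda(\tau)\Big((\xi,\bar\xi)+4\pi y|(\lambda,\xi)|^2\Big)e^{-yR_\lambda}.$$

**Lemma 2.2.** *The function $A(\tau)$ and the differential $B(\tau)d\tau$ are invariant under $SL_2(\mathbf Z)$.*

Proof. Both have period 1. Consider the Gaussian
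$$G_{\tau,\xi}(\lambda)=y\,e^{-\pi\xi^2/2y}\,\mathbf e\big(-\bar\tau\lambda_+^2/2-\tau\lambda_-^2/2+(\lambda,\xi)\big).$$
Its Fourier transform $\int G_{\tau,\xi}(\lambda)\mathbf e((\lambda,\mu))d\lambda$, computed in orthonormal coordinates, is
$$y\,e^{-\pi\xi^2/2y}(i\bar\tau)^{-1}(\tau/i)^{-b^-/2}\,\mathbf e\big(\mu_+^2/2\bar\tau+(\mu_-+\xi)^2/2\tau\big)=(\tau/i)^{1-b^-/2}G_{-1/\tau,\xi/\tau}(\mu).$$
Put $\vartheta(\tau,\xi)=\sum_{\lambda\in M'}f_\lambda(\tau)G_{\tau,\xi}(\lambda)$. Poisson summation on each coset $M+\delta$, followed by (1), gives
$$\vartheta(\tau,\xi)=\sum_{\mu\in M'}\frac{(\tau/i)^{1-b^-/2}}{\sqrt{|M'/M|}}\sum_\delta\mathbf e(-(\mu,\delta))f_\delta(\tau)\,G_{-1/\tau,\xi/\tau}(\mu)=\vartheta(-1/\tau,\xi/\tau).$$
So the part of $\vartheta$ of degree $j$ in $\xi$ has weight $j$. The part of degree 0 is $A$. The part of degree 2 is $-\pi/2$ times the quadratic form
$$\sum_\lambda g_\lambda(\tau)\big(\xi^2+4\pi y(\lambda,\xi)^2\big)e^{-yR_\lambda},$$
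and $B$ is the value of the associated bilinear form on $\xi,\bar\xi$. This proves lemma 2.2.

## 3. A differential equation for $\Phi$.

In this section we find the singularities of the integral and its differential equation. No norm 0 vector is needed.

The regularized integral of a function $f$ on $D$ is the constant term at $s=0$ of the continuation, from large $\Re(s)$, of
$$\lim_{T\to\infty}\int_{D_T}f(\tau)\,y^{-s}\,dxdy/y^2.$$
Any part of $f$ whose average over $x$ decreases exponentially in $y$ gives an entire function of $s$, and for such a part we simply put $s=0$.

Let $\Phi$ be the regularized integral of $A$; this is $\Phi_M(v,1,F)$ in [B98]. It is invariant under the group $\mathrm{Aut}(M,F)$ of automorphisms of $M$ fixing $F$. It is real because $A(-\bar\tau)=\overline{A(\tau)}$.

Let $S$ be the union of the sets $\lambda^\perp$ for nonzero $\lambda\in M'$ with $c(\lambda)\ne0$.

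**Lemma 3.1.** *This union is locally finite, and outside $S$ we have*
$$\Phi=\int_{D_1}A\,\frac{dxdy}{y^2}+\sum_{\lambda\ne0}c(\lambda)\int_1^\infty e^{-yR_\lambda}\frac{dy}{y}.\tag{3}$$
*The series may be differentiated term by term. Near any $v_0^+\in G(M)$, the function*
$$\Phi+\sum_{0\ne\lambda\in M'\cap v_0^-}c(\lambda)\log R_\lambda$$
*extends smoothly across $S$.*

Proof. For $y\ge1$, integration over $x$ replaces $g_\lambda$ by $c(\lambda)$. The term $\lambda=0$ gives $c(0)/s$, which has constant term 0. The other terms give (3).

To check convergence, note that $c(\lambda)\ne0$ implies $R_\lambda=\pi(\|\lambda\|^2+\lambda^2)>\pi(\|\lambda\|^2-r^2)$. So on a compact subset of $G(M)$, all but finitely many of these $\lambda$ have $R_\lambda\ge1$. For $R\ge1$ the function $\int_1^\infty e^{-yR}dy/y$ and each of its derivatives is $O(e^{-R})$. Also $c(\lambda)e^{-R_\lambda}=O(e^{-\pi\|\lambda\|^2})$, by (2) with $y=1$. Hence these terms have a smooth sum and may be differentiated one by one.

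For the finitely many other terms we use the fact that $\int_1^\infty e^{-yR}dy/y+\log R$ is entire, its derivative being $(1-e^{-R})/R$. This proves lemma 3.1.

**Theorem 3.2.** *The function $\Phi+c(0)\log Y_M^2$ is pluriharmonic on $P$ outside $S$.*

Proof. Let $Z_M$ depend holomorphically on a complex parameter, and let $\partial$ and $\bar\partial$ be the derivatives in this parameter and its conjugate. Put
$$h=(Z_M,\bar Z_M)=2Y_M^2,\qquad \xi=h^{-1/2}\big(\partial Z_M-(\partial Z_M,\bar Z_M)Z_M/h\big).$$
As $Z_M^2=0$, the vector $\xi$ is orthogonal to $Z_M$ and $\bar Z_M$, so it lies in $v^-\otimes\mathbf C$. Put $\alpha_\lambda=4\pi|(\lambda,\xi)|^2$ and $\beta=(\xi,\bar\xi)$.

Differentiating $h$ and $R_\lambda=4\pi|(\lambda,Z_M)|^2/h$ gives
$$\partial\bar\partial\log h=\beta,\qquad \partial\log R_\lambda=h^{1/2}\frac{(\lambda,\xi)}{(\lambda,Z_M)},\qquad\partial\bar\partial\log R_\lambda=-\beta .$$
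Hence $|\partial R_\lambda|^2=\alpha_\lambda R_\lambda$ and $\partial\bar\partial R_\lambda=\alpha_\lambda-\beta R_\lambda$. These two identities are polynomial in $\lambda$, so they also hold where $R_\lambda=0$. It follows that
$$\frac1y\,\partial\bar\partial e^{-yR_\lambda}=(y\alpha_\lambda R_\lambda-\alpha_\lambda+\beta R_\lambda)e^{-yR_\lambda}=-\frac{d}{dy}\Big((\beta+y\alpha_\lambda)e^{-yR_\lambda}\Big).\tag{4}$$

We apply $\partial\bar\partial$ to the two parts of (3). By (4) the series gives
$$\sum_{\lambda\ne0}c(\lambda)(\beta+\alpha_\lambda)e^{-R_\lambda}.$$
Since the $g_\lambda$ are holomorphic, (4) also says that $\partial\bar\partial A\;dx\wedge dy/y^2=d(B\,d\tau)$, with $d$ acting on $\tau$. When we apply Stokes' theorem to $D_1$, the two vertical sides cancel by lemma 2.2, and so do the two halves of the arc. The top side gives
$$-\int_{-1/2}^{1/2}B(x+i)\,dx=-\sum_{\lambda\in M'}c(\lambda)(\beta+\alpha_\lambda)e^{-R_\lambda}.$$
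Only the term $\lambda=0$ survives in the total, so $\partial\bar\partial\Phi=-c(0)\beta=-c(0)\,\partial\bar\partial\log Y_M^2$. This proves theorem 3.2.

## 4. The behavior of $\Phi$ near a cusp.

In this section we calculate $\Phi$ near a cusp with an error $O(e^{-Y^2})$.

Let $z\in M$ be primitive of norm 0, choose $z'\in M'$ with $(z,z')=1$, and define $N>0$ by $(z,M)=N\mathbf Z$. Put $L=M\cap z^\perp$ and $K=L/\mathbf Zz$. We identify $K\otimes\mathbf R$ with the orthogonal complement of $z$ and $z'$, and write $\lambda_K$ for the projection of $\lambda$ to it.

For $Z=X+iY\in K\otimes\mathbf C$ put
$$Z_M=Z+z'-(Z^2+z'^2)z/2.$$
Then $Y_M^2=Y^2$, and $Z_M\in P$ when $Y$ lies in one of the two cones of positive norm vectors of $K\otimes\mathbf R$. We call this cone $C$. For $Y\in C$ the form
$$\|\kappa\|_Y^2=2(\kappa,Y)^2/Y^2-\kappa^2$$
on $K\otimes\mathbf R$ is positive definite and depends only on the ray of $Y$.

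The product will be indexed by the group
$$J=(M'\cap z^\perp)/\mathbf Zz.$$
As $L$ is primitive in $M$, the map $\lambda\mapsto\lambda_K$ takes $J$ onto $K'$. Its kernel consists of the elements $\delta z/N$ with $\delta\in\mathbf Z/N\mathbf Z$. For $\lambda\in J$ the expressions $g_\lambda$, $c(\lambda)$ and $\mathbf e((\lambda,Z_M))$ are well defined, and
$$\lambda^2=\lambda_K^2,\qquad(\lambda,Z_M)=(\lambda_K,Z)+(\lambda,z')\bmod \mathbf Z,\qquad \Im(\lambda,Z_M)=(\lambda,Y).$$
If $\lambda\in J$ and $c(\lambda)\neq0$, then $\lambda^2>-r^2$, so
$$\|\lambda_K\|_Y^2<2(\lambda,Y)^2/Y^2+r^2.\tag{5}$$

By (5), the hyperplanes $(\lambda,Y)=0$ with $\lambda\in J$, $\lambda_K\ne0$ and $c(\lambda)\ne0$ are locally finite in $C$. They cut $C$ into open convex cones, the Weyl chambers. Fix a chamber $W$, write $(\lambda,W)>0$ if $(\lambda,Y)>0$ for all $Y\in W$, and let $U$ be the connected open set
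$$U=\{X+iY\;:\;Y\in W,\ |Y|>r\}.$$

**Lemma 4.1.** *For $\lambda\in M'$ put $d=(\lambda,z)$ and $a=\Re(\lambda,Z_M)-dY^2/2$. Then*
$$\|\lambda\|^2=d^2Y^2/2+2a^2/Y^2+\|\lambda_K-dX\|_Y^2 .$$
*If $Z\in U$ then $Z_M\notin S$.*

Proof. Write $\lambda=\lambda_K+dz'+nz$, so that $(\lambda,Z_M)=(\lambda_K,Z)+n+d(z'^2-Z^2)/2$. This gives
$$\Im(\lambda,Z_M)=(\lambda_K-dX,Y),\qquad \lambda^2=(\lambda_K-dX)^2+2ad.$$
The formula follows by substituting these in $\|\lambda\|^2=2|(\lambda,Z_M)|^2/Y^2-\lambda^2$.

Now suppose that $Z\in U$, $(\lambda,Z_M)=0$ and $c(\lambda)\ne0$. Then $a=-dY^2/2$, so $r^2>-\lambda^2=\|\lambda\|^2\ge d^2Y^2$. Hence the integer $d$ is 0. So $(\lambda,Y)=0$, and $\lambda_K=0$ because $Y\in W$. Finally $n=(\lambda,Z_M)=0$, so $\lambda=0$. This proves lemma 4.1.

**Lemma 4.2.** *The series $\sum_{\lambda\in J}|c(\lambda)|e^{-2\pi|(\lambda,Y)|}$ converges locally uniformly for $Y\in C$, $|Y|>r$. The product*
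$$\Psi_0(Z)=\prod_{\substack{\delta\in\mathbf Z/N\mathbf Z\\ \delta\ne0}}|1-\mathbf e(\delta/N)|^{c(\delta z/N)/2}\prod_{\substack{\lambda\in J\\(\lambda,W)>0}}\big(1-\mathbf e((\lambda,Z_M))\big)^{c(\lambda)}$$
*converges absolutely on $U$ to a holomorphic function without zeros.*

Proof. As $K$ is Lorentzian we have $\lambda^2\le(\lambda,Y)^2/Y^2$. By lemma 2.1 the terms of the series are therefore $O\big(\exp(-2\pi(1-r/|Y|)|(\lambda,Y)|)\big)$. By (5) the nonzero terms decrease exponentially in $\|\lambda_K\|_Y$, which proves the first statement. Also by (5), locally all but finitely many factors with $c(\lambda)\ne0$ have $(\lambda,Y)\ge1$. Their logarithms are bounded by a constant times the terms of the series. This proves lemma 4.2.

Define $\phi(Y)$ to be the regularized integral of
$$|Y|\sqrt{y/2}\,\sum_{\lambda\in J}g_\lambda(\tau)\exp\big(-2\pi y(\lambda,Y)^2/Y^2\big).\tag{6}$$
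This exists for $Y\in W$. Indeed, by (5) the numbers $|(\lambda,Y)|$ with $\lambda_K\ne0$ and $c(\lambda)\ne0$ are bounded away from 0. So the average of (6) over $x$ is a multiple of $\sqrt y$ plus an exponentially decreasing function.

In the notation of [B98], the sum in (6) is $\bar\Theta_KF_K$, so $\phi(Y)=|Y|\Phi_K(Y/|Y|,1,F_K)/\sqrt2$. The definition of the Weyl vector $\rho=\rho(K,W,F_K)$ given there becomes
$$\phi(Y)=8\pi(\rho,Y)\quad\text{for }Y\in W.\tag{7}$$
We will prove in section 5 that such a vector exists. For now we only note that $\phi$ is real and homogeneous of degree 1.

**Theorem 4.3.** *As $Y$ tends to infinity along a ray in $W$ we have, uniformly in $X$,*
$$\Phi(Z_M)=\phi(Y)-c(0)\big(\log Y^2+\Gamma'(1)+\log2\pi\big)-4\log|\Psi_0(Z)|+O(e^{-Y^2}).$$

Proof. We first discard the terms of $A$ with $d=(\lambda,z)\ne0$. On $D$ we have $y\ge\sqrt3/2$, and we sum $e^{-\pi y\|\lambda\|^2}$ using lemma 4.1.

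- On a coset of $\mathbf Zz$, the number $a$ runs through a translate of $\mathbf Z$. This gives a factor $O(|Y|)$.
- For fixed $d$, as the coset varies, $\lambda_K-dX$ runs $N$ times through a translate of $K'$. This gives a factor bounded independently of the translate.
- The sum over $d\neq0$ gives a factor $O(e^{-\pi yY^2/2})$.

By (2) and lemma 2.1 these terms of $A$ add up to $O(y|Y|e^{\pi y(r^2-Y^2/2)})$. Their integral over $D$ is $O(e^{-Y^2})$, because $\pi\sqrt3/4>1$.

We group the terms with $d=0$ into cosets of $\mathbf Zz$, and use
$$\sum_{n\in\mathbf Z}e^{-\pi t(a+n)^2}=t^{-1/2}\sum_{j\in\mathbf Z}\mathbf e(ja)e^{-\pi j^2/t}$$
with $t=2y/Y^2$ and $a=\Re(\lambda,Z_M)$. The terms with $j=0$ add up to (6) and contribute $\phi(Y)$. The others add up to $\sum_{\lambda\in J}g_\lambda(\tau)I_\lambda(y)$, where
$$I_\lambda(y)=|Y|\sqrt{y/2}\,\sum_{j\ne0}\mathbf e\big(j\Re(\lambda,Z_M)\big)\exp\Big(-\frac{\pi j^2Y^2}{2y}-\frac{2\pi y(\lambda,Y)^2}{Y^2}\Big).$$
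We have $|g_\lambda|e^{-2\pi y(\lambda,Y)^2/Y^2}=|f_\lambda|e^{-\pi y\|\lambda_K\|_Y^2}$. So on $D_1$ the sum $\sum g_\lambda I_\lambda$ is $O(|Y|e^{-\pi Y^2/2})$ and can be discarded. For $y\ge1$ we integrate over $x$, and are left with the constant term at $s=0$ of
$$\sum_{\lambda\in J}c(\lambda)\int_1^\infty I_\lambda(y)\,y^{-2-s}dy.\tag{8}$$

Next we change the lower limit in (8) to 0. The inequality of arithmetic and geometric means gives
$$\frac{\pi j^2Y^2}{2y}+\frac{2\pi y(\lambda,Y)^2}{Y^2}\ge\frac{3\pi j^2Y^2}{8y}+\pi|(\lambda,Y)|.$$
The sum $\sum|c(\lambda)|e^{-\pi|(\lambda,Y)|}$ converges for $|Y|>2r$ by lemma 4.2, and it decreases along the ray. So the part added to (8) is entire in $s$, and at $s=0$ it is $O(|Y|e^{-3\pi Y^2/8})=O(e^{-Y^2})$.

It remains to evaluate the integrals from 0 to $\infty$. For $\lambda_K\ne0$ the terms decrease exponentially in $y$, so we put $s=0$ and use
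$$\int_0^\infty e^{-p^2/y-q^2y}y^{-3/2}dy=\frac{\sqrt\pi}{p}\,e^{-2pq}\qquad(p,q>0).$$
If $(\lambda,W)>0$, the integrals for $\lambda$ and $-\lambda$ are both equal to
$$\sum_{j\ne0}\frac{\mathbf e(j\Re(\lambda,Z_M))\,e^{-2\pi|j|(\lambda,Y)}}{|j|}=-2\log\big|1-\mathbf e((\lambda,Z_M))\big|.$$
The same calculation with absolute values, together with lemma 4.2, justifies exchanging the sums and the integral.

For $\lambda=\delta z/N$ and $\Re(s)>0$ the integral is
$$\pi^{-1/2}\,\Gamma(s+1/2)\,(\pi Y^2/2)^{-s}\sum_{j\ne0}\mathbf e(j\delta/N)|j|^{-1-2s}.$$
If $\delta\ne0$, its value at $s=0$ is $-2\log|1-\mathbf e(\delta/N)|$. If $\delta=0$ we use
$$2\zeta(1+2s)=\frac1s-2\Gamma'(1)+O(s),\qquad\pi^{-1/2}\Gamma(s+1/2)=1+(\Gamma'(1)-2\log2)s+O(s^2),$$
and find the constant term $-\log Y^2-\Gamma'(1)-\log2\pi$. Multiplying these values by $c(\lambda)$ and adding them proves theorem 4.3.

## 5. Infinite products.

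In this section we show that the error in theorem 4.3 is zero, and deduce the main theorem.

**Lemma 5.1.** *Let $h$ be a real harmonic function on the half plane $\Im(\sigma)>r$. If $h(\sigma)=O(e^{-\Im(\sigma)^2})$ as $\Im(\sigma)\to\infty$, uniformly in $\Re(\sigma)$, then $h=0$.*

Proof. The function $\partial h/\partial\sigma$ is holomorphic. Let $m(t)$ be the supremum of its absolute value on the line $\Im(\sigma)=t$. The gradient estimate for harmonic functions on discs of radius 1 gives $m(t)=O(e^{-(t-1)^2})$. For large $t_1<t_2<t$, Hadamard's three lines theorem gives
$$m(t_2)\le m(t_1)^{1-\theta}m(t)^\theta,\qquad\theta=(t_2-t_1)/(t-t_1).$$
The right side tends to 0 as $t\to\infty$. Hence $h$ is constant, and the constant must be 0. This proves lemma 5.1.

Let $\mathrm{Aut}(M,F)^+$ be the subgroup of $\mathrm{Aut}(M,F)$ preserving $P$. A meromorphic automorphic form of weight $k$ and character $\chi$ for this group is a meromorphic function $\Psi$ on $P$ that is homogeneous of degree $-k$ and satisfies $\Psi\circ g=\chi(g)\Psi$ for all $g$ in the group. When $2k$ is odd, $P$ and the group are replaced as usual by their double covers. At a cusp $z$ we put $\Psi_z(Z)=\Psi(Z_M)$.

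**Theorem 5.2** (Borcherds [B98, theorem 13.3]). *Let $M$ be an even lattice of signature $(2,b^-)$, and let $F$ be as in section 2, with $c_\gamma(m)\in\mathbf Z$ for $m\le0$. There is a meromorphic function $\Psi$ such that:*

1. *$\Psi$ is an automorphic form for $\mathrm{Aut}(M,F)^+$ of weight $c_0(0)/2$, with a unitary character.*

2. *The divisor of $\Psi$ is supported on the sets $\lambda^\perp$ with $\lambda\in M$, $\lambda^2<0$, and its order along $\lambda^\perp$ is*
$$\sum_{t>0,\ t\lambda\in M'}c_{t\lambda}(t^2\lambda^2/2).$$

3. *Outside $S$,*
$$\log|\Psi(Z_M)|=-\frac{\Phi(Z_M)}4-\frac{c_0(0)}2\Big(\log|Y_M|+\Gamma'(1)/2+\log\sqrt{2\pi}\Big).$$

4. *If the orders in item 2 are nonnegative, then $\Psi$ is holomorphic. It is then also holomorphic at the cusps, provided that $\dim M\ge5$, or that $\dim M=4$ and $M$ has no isotropic sublattice of rank 2. If moreover $c_0(0)=b^--2$, its Fourier coefficients are supported on vectors of norm 0.*

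5. *For every primitive norm 0 vector $z\in M$ and every Weyl chamber $W$, there is a Weyl vector $\rho$ satisfying (7). For $Y\in W$ and $|Y|>r$, the function $\Psi_z(Z)$ is a constant of absolute value*
$$\prod_{\substack{\delta\in\mathbf Z/N\mathbf Z\\ \delta\ne0}}|1-\mathbf e(\delta/N)|^{c_{\delta z/N}(0)/2}$$
*times the absolutely convergent product*
$$\mathbf e((\rho,Z))\prod_{\substack{\lambda\in K'\\(\lambda,W)>0}}\ \prod_{\substack{\delta\in M'/M\\ \delta|L=\lambda}}\big(1-\mathbf e((\lambda,Z)+(\delta,z'))\big)^{c_\delta(\lambda^2/2)}.$$

Here $\delta|L=\lambda$ means that some representative of $\delta$ agrees with $\lambda$ as a linear function on $L$. Such a representative is unique modulo $\mathbf Zz$. So the pairs $(\lambda,\delta)$ are just the elements of $J$, and the double product is the product over $J$ in lemma 4.2.

Proof. Let $u$ be the right side of item 3. By theorem 3.2 it is pluriharmonic outside $S$. By lemma 3.1, near a point of $P$ above $v_0^+$ we have
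$$u=\sum_{\pm\lambda}c(\lambda)\log|(\lambda,Z_M)|+u_0$$
with $u_0$ smooth. The sum is over pairs of opposite nonzero vectors of $M'\cap v_0^-$. It is finite, and its coefficients are integers because $\lambda^2<0$.

The function $u_0$ is pluriharmonic outside $S$, and hence everywhere by continuity. So locally $u=\log|\psi|$, where $\psi$ is $\prod(\lambda,Z_M)^{c(\lambda)}$ times a holomorphic function without zeros. Such a $\psi$ is unique up to a constant of absolute value 1. It can therefore be continued along every path, and gives a meromorphic function $\Psi$ on the universal cover of $P$ with $\log|\Psi|=u$.

The quotient $t^{c(0)/2}\Psi(tZ_M)/\Psi(Z_M)$ is holomorphic in $\log t$ and has absolute value 1, so it equals 1. The fundamental group of $P$ is generated by a loop in a fiber. Hence $\Psi$ is defined on $P$, or on its double cover if $c(0)$ is odd. For $g\in\mathrm{Aut}(M,F)^+$ we have $u\circ g=u$, so $(\Psi\circ g)/\Psi$ is a constant $\chi(g)$ of absolute value 1. This proves items 1 and 3.

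The function $(\lambda,Z_M)$ vanishes simply along $\lambda^\perp$, since its derivative along the tangent vector $\lambda$ is $\lambda^2\neq0$. The only vectors of $M'$ orthogonal to a generic point of $\lambda^\perp$ are multiples of $\lambda$. So item 2 can be read off from the local form of $\psi$.

The first assertion of item 4 follows from item 2. The other two are vacuous unless $M$ has a cusp. In that case they are the following classical facts, valid under the stated conditions on $M$ for any holomorphic function on $P$ that is automorphic for a subgroup of finite index.

- Its Fourier coefficients at each cusp vanish outside the closure of $C$ (the Koecher principle; see [B-B, 10.14]).
- If its weight is $b^-/2-1$, they vanish on all vectors of nonzero norm (see [B95, section 3]). For $b^-=2$ this is the fact that Hilbert modular forms of weight 0 are constant [F, chapter I].

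The character causes no difficulty here. The group is an irreducible lattice in a group of real rank 2, so its characters have finite order [M].

We now prove item 5. By lemmas 4.1 and 4.2 the function
$$E(Z)=u(Z_M)-\log|\Psi_0(Z)|$$
is pluriharmonic on $U$. Take $X_0\in K\otimes\mathbf R$, and take $Y_0\in W$ of norm 1. The function
$$h(\sigma)=E(X_0+\sigma Y_0)+\phi(Y_0)\Im(\sigma)/4$$
is harmonic for $\Im(\sigma)>r$. By theorem 4.3 it is $O(e^{-\Im(\sigma)^2})$ uniformly in $\Re(\sigma)$, so it vanishes by lemma 5.1. Thus
$$E(X+iY)=-\phi(Y)/4\quad\text{on }U.$$

In particular $E$ does not depend on $X$. In linear coordinates we therefore have
$$\frac{\partial^2E}{\partial Y_j\,\partial Y_k}=4\frac{\partial^2E}{\partial Z_j\,\partial\bar Z_k}=0.$$
So $\phi$ is affine on the part of $W$ where $|Y|>r$. Being homogeneous of degree 1, it is linear on $W$. This gives a real vector $\rho$ satisfying (7), and on $U$ we get
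$$\log|\Psi_z(Z)|=\log|\Psi_0(Z)|-2\pi(\rho,Y)=\log\big|\mathbf e((\rho,Z))\Psi_0(Z)\big|.$$
As $U$ is connected, $\Psi_z$ is $\mathbf e((\rho,Z))\Psi_0(Z)$ times a constant of absolute value 1. This proves theorem 5.2.

**Remark 5.3.** The statement in [B98] does not mention that the coefficients are real, but this is no restriction. By (1) and $f_{-\gamma}=f_\gamma$, conjugating all coefficients gives another form of the same weight and type. So $F=F_1+iF_2$, where $F_1$ and $F_2$ have real coefficients. The integrality assumption makes $F_2$ a cusp form.

If $b^-\ge2$, then $F_2$ has weight at most 0 and so vanishes. If $b^-\le1$, item 3 presupposes that $\Phi$ is real, which means that the integral of $F_2$ is 0. Item 5 for $F_2$ then says that its product, including the factor $\mathbf e((\rho,Z))$, is constant. Letting $Y\to\infty$ shows that its Weyl vector is 0 and that the logarithm of its product is identically 0. So the theorem for $F$ is the same as the theorem for $F_1$.

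**Remark 5.4.** In [B98] the Weyl chambers are the components of the set where $\Phi_K$ is real analytic. These can be larger than ours, but only if the coefficients $c(\lambda)$ belonging to a wall cancel in $\Phi_K$. In that case the product still needs a sign for $(\lambda,W)$, so it has to be read with the smaller chambers used here.

## References.

[B-B] W. L. Baily, A. Borel, Compactification of arithmetic quotients of bounded symmetric domains, Ann. of Math. 84 (1966), 442–528.

[B95] R. E. Borcherds, Automorphic forms on $O_{s+2,2}(\mathbf R)$ and infinite products, Invent. Math. 120 (1995), 161–213.

[B98] R. E. Borcherds, Automorphic forms with singularities on Grassmannians, Invent. Math. 132 (1998), 491–562; alg-geom/9609022.

[Br02] J. H. Bruinier, *Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors*, Lecture Notes in Math. 1780, Springer, 2002.

[Br12] J. H. Bruinier, Regularized theta lifts for orthogonal groups over totally real fields, J. Reine Angew. Math. 672 (2012), 177–222; arXiv:0908.3076.

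[B-F] J. H. Bruinier, J. Funke, On two geometric theta lifts, Duke Math. J. 125 (2004), 45–90; math/0212286.

[D-Y] T. Du, T. Yang, Arithmetic Siegel–Weil formula on $X_0(N)$, Adv. Math. 345 (2019), 702–755.

[F] E. Freitag, *Hilbert modular forms*, Springer, 1990.

[H-M] J. Harvey, G. Moore, Algebras, BPS states, and strings, Nuclear Phys. B 463 (1996), 315–368; hep-th/9510182.

[Kon] M. Kontsevich, Product formulas for modular forms on $O(2,n)$, Séminaire Bourbaki 821 (1996); alg-geom/9709006.

[Ku] S. Kudla, Another product for a Borcherds form, arXiv:1402.0443.

[M] G. A. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.
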